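\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cm}{\mathcal{M}}
\renewcommand{\tilde}[1]{\widetilde{#1}}

\begin{document}
\baselineskip=15pt
\title[Desingularizations via vector bundles]{Desingularizations of quiver
Grassmannians\\ via towers of vector bundles}
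\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Keller--Scherotzke's
desingularization theorem for quiver Grassmannians of modules over singular
Nakajima categories. It uses only linear algebra and vector bundles. The same
argument shows that the smooth Grassmannians appearing in the theorem are
irreducible. This proves Keller--Scherotzke's conjecture that they coincide
with the bistable Grassmannians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
\label{s:intro}

The submodules of dimension vector $w$ of a finite-dimensional module $M$ form
a projective variety, the quiver Grassmannian $\Gr_w(M)$,
cf.~\cite{Schofield}. By Reineke's theorem \cite{Reineke}, it can be an
arbitrary projective variety. However, if $M$ is a representation of an acyclic
quiver without relations and is {\em rigid}, i.e.\ $\Ext^1(M,M)=0$, then its
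non empty Grassmannians are smooth \cite{CalderoReineke} and irreducible
\cite[Proposition~38]{CEFR}.

For Dynkin quivers, Cerulli Irelli--Feigin--Reineke \cite{CFR13} desingularized
all quiver Grassmannians by lifting $M$ to a rigid module over a larger algebra,
which in general has relations. Keller--Scherotzke \cite{KS} recognized this
lift as an intermediate Kan extension and extended the construction to Nakajima
categories. Versions for other classes of algebras and modules are due to
Scherotzke \cite{Scherotzke}, Crawley-Boevey--Sauter \cite{CBS} and
Pressland--Sauter \cite{PS}. The purpose of this article is to give an
elementary proof of the main theorem of \cite{KS}.

Let us state the results. Let $\cs\subset\cR$ be the singular and the regular
Nakajima category of a finite acyclic quiver, for an arbitrary configuration
(section~\ref{ss:categories}). An $\cR$-module is {\em bistable} if none of its
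non zero submodules or quotients vanishes on $\cs$. Each finite-dimensional
$\cs$-module $M$ is the restriction of a bistable module, unique up to
isomorphism, namely its intermediate Kan extension $K_{LR}(M)$. The main step
is the following.

\begin{theorem}[Theorem~\ref{thm:irreducible}]
\label{thm:intro-irreducible}
Each non empty quiver Grassmannian of a finite-dimensional rigid bistable
$\cR$-module is smooth and irreducible.
\end{theorem}

We write dimension vectors of $\cR$ as pairs $(v,w)$, where $w$ is the part
supported on $\cs$. For an irreducible component $Z$ of $\Gr_w(M)$, let
$(v_Z,w)$ be the dimension vector of $K_{LR}(N)$ for general $N\in Z$. The
vectors $v_Z$ form a finite set $\cv_w(M)$. Following \cite{KS}, we write
$\Gr^{bs}_{(v,w)}(K_{LR}(M))$ for the closure of the locus of bistable
submodules in $\Gr_{(v,w)}(K_{LR}(M))$. By a {\em desingularization}, we mean a
proper surjective morphism of varieties whose domain is smooth and which
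restricts to an isomorphism between dense open subsets.

\begin{theorem}[Theorem~\ref{thm:desingularization}]
\label{thm:intro-desingularization}
If $K_{LR}(M)$ is rigid, restriction to $\cs$ defines a desingularization
\[
\pi:\coprod_{v\in\cv_w(M)}\Gr_{(v,w)}(K_{LR}(M))\to\Gr_w(M).
\]
Moreover, for each $v\in\cv_w(M)$, we have
\[
\Gr^{bs}_{(v,w)}(K_{LR}(M))=\Gr_{(v,w)}(K_{LR}(M)).
\]
\end{theorem}

This contains Theorems~1.1 and~1.2 of \cite{KS}, which state that $\pi$ is
proper and surjective with smooth domain and that its restriction to the
varieties $\Gr^{bs}$ is a desingularization. We also obtain the componentwise
version, Theorem~3.11 of [loc.~cit.], cf.~Remark~\ref{rk:comparison}. The
equality $\Gr^{bs}=\Gr$ is conjectured in \cite{KS}, following Remark~7.8 of
\cite{CFR13}. To our knowledge, it had remained open. It is shown in
sections~4.2 and~4.5 of \cite{KS} that the rigidity hypothesis holds for all
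finite-dimensional modules over repetitive algebras of iterated tilted algebras
of Dynkin type, and that this includes the situation of \cite{CFR13}. So both
theorems apply in these cases.

Let us compare the proofs. In \cite{KS}, smoothness is deduced from the
homological criterion of \cite[Proposition~7.1]{CFR13}. To apply it, one needs
an exactness assumption on the configuration and the bounds on global,
projective and injective dimensions established in \cite{KS-graded}. The vectors
$v_Z$ are then obtained from Nakajima's stratification of the affine graded
quiver variety and its closure relations \cite{Nakajima}. Smoothness rests on
the same criterion in \cite{CBS} and on a further homological argument in
\cite{PS}. We need none of these ingredients. Instead, we observe that a
submodule of $X=K_{LR}(M)$ equipped with a basis is a pair $(U,f)$ formed by a
module structure $U$ and an injective morphism $f:U\to X$. We choose $U$ one
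vertex at a time, and we choose $f$ last. On a suitable open subset, each choice
amounts to solving a linear system of constant rank. So the space of pairs is
built from a point by passing to open subsets and to total spaces of vector
bundles. This yields smoothness and irreducibility together. After that, the
desingularization theorem follows from the semicontinuity of the rank of a
matrix.

The individual tools have precedents. The description of a quiver Grassmannian
by pairs $(U,f)$ is taken from \cite[2.3]{CFR12}. Lemma~\ref{lemma:hom} uses a
graded form of the standard complex for preprojective algebras, cf.~\cite{CB},
and a dimension count in the spirit of \cite{CalderoReineke} and \cite{CFR13}.
Lemma~\ref{lemma:tower} is an elementary counterpart of Nakajima's connectedness
theorem \cite[Theorem~5.5.6]{Nakajima} and of Barot--Schr\"oer's irreducibility
result for modules of projective dimension at most one
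\cite[Proposition~3.1]{BarotSchroer}. Lemma~\ref{lemma:extension} is well known,
and the inverse of $\pi$ on the bistable locus is the one used in \cite{KS}. For
the equioriented cycle, P\"utz--Reineke \cite{PutzReineke} have shown that the
analogous desingularizations are themselves towers of Grassmann bundles. Our
contribution is the way these tools are combined in the proof of
Theorem~\ref{thm:irreducible}. All the lemmas are proved below.

In section~\ref{s:extensions}, we recall the Nakajima categories and compute the
dimension of the space of morphisms to an intermediate extension. In
section~\ref{s:desingularization}, we construct the tower and prove the two
theorems. Section~\ref{s:example} contains an example.

\section{Intermediate Kan extensions}
\label{s:extensions}

\subsection{The Nakajima categories}
\label{ss:categories}
Let $k$ be an algebraically closed field of any characteristic (for other
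fields, cf.~Remark~\ref{rk:fields}). Let $Q$ be a finite acyclic quiver. We form
$\tilde{Q}$ by attaching an arrow $i\to i'$ with a new target $i'$ to each vertex
$i$. The quiver $\Z\tilde{Q}$ has the vertices $(i,p)$, where $i$ is a vertex of
$\tilde{Q}$ and $p\in\Z$. Each arrow $i\to j$ of $\tilde{Q}$ contributes a chain
of arrows
\[
\cdots\to(i,p-1)\to(j,p-1)\to(i,p)\to(j,p)\to\cdots.
\]
Put $\tau(i,p)=(i,p-1)$. For an arrow $\alpha:y\to z$, let
$\bar\alpha:\tau z\to y$ be the preceding arrow in its chain. The vertices
$(i',p)$ are called {\em frozen}. {\em The letter $x$ will always denote a non
frozen vertex.}

Fix a {\em configuration}, i.e.\ any set $C$ of non frozen vertices. Let $\Gamma$
be obtained from $\Z\tilde{Q}$ by deleting the frozen vertices $(i',p)$ such that
$(i,p)\notin C$. The {\em regular Nakajima category} $\cR$ is the $k$-linear path
category of $\Gamma$ modulo the relations
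\[
\sum_{\alpha:y\to x}\alpha\bar\alpha=0,
\]
one for each non frozen vertex $x$. Its full subcategory on the frozen vertices
is the {\em singular Nakajima category} $\cs$. These are the categories $\cR_C$
and $\cs_C$ of \cite{KS}, cf.~also \cite{LP}. We do not impose Assumption~3.6 of
\cite{KS} on $C$.

We number the vertices of $\tilde{Q}$ increasingly along the arrows, and we order
the vertices $(i,p)$ of $\Gamma$ first by $p$ and then by $i$. In this total
order, we have $y<z$ for each arrow $y\to z$, we have $\tau x<x$, and bounded
intervals are finite. In particular, there are only finitely many paths between
two given vertices.

Modules are contravariant. Thus, an $\cR$-module $U$ consists of vector spaces
$U(z)$ and of linear maps $U_\alpha:U(z)\to U(y)$, for the arrows
$\alpha:y\to z$, such that each sequence
\begin{equation}\label{eq:mesh}
U(x)\xrightarrow{\ a_x=(U_\alpha)\ }\bigoplus_{\alpha:y\to x}U(y)
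\xrightarrow{\ b_x=(U_{\bar\alpha})\ }U(\tau x)
\end{equation}
is a complex. It is {\em finite-dimensional} if the sum of all the $U(z)$ is.

\subsection{Bistable modules}
Let $\res:\Mod\cR\to\Mod\cs$ be the restriction. An $\cR$-module is {\em stable}
if it has no non zero submodule with zero restriction, and {\em co-stable} if it
has no non zero quotient with zero restriction. It is {\em bistable} if it is
both. Submodules of stable modules are stable. A module is co-stable if and only
if it is generated by its values at the frozen vertices.

\begin{lemma}\label{lemma:stable}
A finite-dimensional $\cR$-module is stable if and only if all the maps $a_x$ are
injective. It is co-stable if and only if all the maps $b_x$ are surjective.
\end{lemma}

\begin{proof}
The kernel of $a_x$ is a submodule concentrated at $x$, so it vanishes if the
module is stable. Conversely, if $V$ is a non zero submodule with $\res V=0$ and
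$x$ is the smallest vertex in its support, then $V(x)\subset\ker a_x$. The second
assertion is dual, since the arrows $\bar\alpha$ in (\ref{eq:mesh}) are all the
arrows with source $\tau x$.
\end{proof}

The left and right adjoints of $\res$ are the Kan extensions $K_L$ and $K_R$.
Since $\cs$ is a full subcategory, both $K_L(M)$ and $K_R(M)$ restrict to $M$. By
adjunction, there is a unique morphism $K_L(M)\to K_R(M)$ restricting to the
identity. Its image is the {\em intermediate Kan extension} $K_{LR}(M)$.

\begin{lemma}\label{lemma:extension}
Let $M$ be an $\cs$-module and $X=K_{LR}(M)$.
\begin{itemize}
\item[a)] The module $X$ is bistable and restricts to $M$. Each bistable module
$U$ with $\res U=M$ is isomorphic to $X$.
\item[b)] If $M$ is finite-dimensional, so is $X$.
\item[c)] For a submodule $N\subset M$, let $\tilde{N}\subset X$ be the
$\cR$-submodule generated by $N$. Among the submodules of $X$ with restriction
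$N$, it is the smallest one and the only bistable one. In particular,
$\tilde{N}\cong K_{LR}(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $\res X=M$ because $\res$ is exact. If $\res V=0$, the spaces
$\Hom(V,K_R(M))$ and $\Hom(K_L(M),V)$ vanish by adjunction. So $X$ is bistable.
The adjunction morphisms $K_L(M)\to U\to K_R(M)$ restrict to the identity. As $U$
is bistable, the first is surjective and the second injective. Hence $U\cong X$.

b) Since $X$ is generated by $M$, the space $X(z)$ is spanned by the images of
the maps associated with the finitely many paths from $z$ to the support of $M$.
So it is finite-dimensional, and it vanishes if $z$ is greater than all vertices
of this support. The spaces $X(z)$, where $z$ is smaller than all vertices of the
support, form a submodule with zero restriction. So they vanish as well.

c) We have $\res\tilde{N}=N$ because $\cs$ is full. Each submodule of $X$ with
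restriction $N$ contains $\tilde{N}$ and is stable. It is co-stable if and only
if it is generated by $N$.
\end{proof}

\subsection{Morphisms to a co-stable module}
For dimension vectors $e$ and $d$ of $\cR$, put
\[
\langle e,d\rangle=\sum_z e(z)d(z)-\sum_{\alpha:y\to z}e(z)d(y)
+\sum_x e(x)d(\tau x).
\]

\begin{lemma}\label{lemma:hom}
Let $U$ and $X$ be finite-dimensional $\cR$-modules of dimension vectors $e$ and
$d$. Suppose that $X$ is co-stable.
\begin{itemize}
\item[a)] We have $\dim\Hom(U,X)-\dim\Ext^1(U,X)=\langle e,d\rangle$.
\item[b)] If $X$ is rigid and $U\subset X$, then
$\dim\Hom(U,X)=\langle e,d\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Consider the spaces
\begin{gather*}
E^0=\bigoplus_z\Hom_k(U(z),X(z)),\qquad
E^1=\bigoplus_{\alpha:y\to z}\Hom_k(U(z),X(y)),\\
E^2=\bigoplus_x\Hom_k(U(x),X(\tau x))
\end{gather*}
and the complex
\begin{equation}\label{eq:complex}
E^0\xrightarrow{\ \delta^0\ }E^1\xrightarrow{\ \delta^1\ }E^2
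\end{equation}
given by
\[
(\delta^0f)_\alpha=X_\alpha f_z-f_yU_\alpha,\qquad
(\delta^1g)_x=\sum_{\alpha:y\to x}
(X_{\bar\alpha}\,g_\alpha+g_{\bar\alpha}\,U_\alpha).
\]
The kernel of $\delta^0$ is $\Hom(U,X)$. The equation $\delta^1g=0$ says that the
matrices
$\left(\begin{smallmatrix}X_\alpha&g_\alpha\\0&U_\alpha\end{smallmatrix}\right)$
satisfy the relations of $\cR$, i.e.\ define an extension of $U$ by $X$. Changing
the vector space splitting of this extension adds an element of $\im\delta^0$ to
$g$. So the middle cohomology is $\Ext^1(U,X)$. Since the Euler characteristic of
the complex is $\langle e,d\rangle$, it suffices to show that $\delta^1$ is
surjective.

Let $h\in E^2$. Put $g_\alpha=0$ if the target of $\alpha$ is frozen or lies
outside the support of $U$. We treat the finitely many remaining targets $x$ in
increasing order. At $x$, we have to solve
\[
\sum_{\alpha:y\to x}X_{\bar\alpha}\,g_\alpha
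=h_x-\sum_{\alpha:y\to x}g_{\bar\alpha}\,U_\alpha .
\]
The right hand side is already known, because $\bar\alpha$ has target $y<x$. The
left hand side is the composition of the unknown map
$(g_\alpha):U(x)\to\bigoplus X(y)$ with the map $b_x$ of $X$. The latter is
surjective by Lemma~\ref{lemma:stable}, so a solution exists.

b) Since $\Ext^1(X,X)=0$, we have an exact sequence
\[
0\to\Hom(X/U,X)\to\Hom(X,X)\to\Hom(U,X)\to\Ext^1(X/U,X)\to0.
\]
If we apply a) to the pairs $(X,X)$ and $(X/U,X)$, we find
\[
\dim\Hom(U,X)=\langle d,d\rangle-\langle d-e,d\rangle=\langle e,d\rangle.
\qedhere
\]
\end{proof}

\section{Desingularization of quiver Grassmannians}
\label{s:desingularization}

We will use two standard facts on a morphism of vector bundles. Its rank is a
lower semicontinuous function on the base. If the rank is constant and the base
is reduced, then the kernel and the image are subbundles, and the cokernel is a
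vector bundle.

\subsection{A tower of vector bundles}
Let $e$ be a dimension vector of $\cR$, i.e.\ a finitely supported function from
the vertices of $\Gamma$ to $\mathbb{N}$, and let $G_e=\prod_z\GL(k^{e(z)})$. The
$\cR$-module structures on the spaces $k^{e(z)}$ form the affine scheme $\rep_e$
defined by the equations $b_xa_x=0$ in the matrices $U_\alpha$. Let
$Y_e\subset\rep_e$ be the open subscheme where $a_x$ is injective for all $x$
{\em such that $e(\tau x)\neq0$}. By Lemma~\ref{lemma:stable}, it contains all
the stable modules. Unlike stability, the condition defining $Y_e$ is preserved
when we remove the smallest vertex from the support.

\begin{lemma}\label{lemma:tower}
If $Y_e$ is non empty, it is smooth and irreducible of dimension
\[
\sum_{\alpha:y\to z}e(y)e(z)-\sum_xe(x)e(\tau x)=\dim G_e-\langle e,e\rangle.
\]
\end{lemma}

\begin{proof}
We use induction on the size of the support of $e$. For $e=0$, we have a point.
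Otherwise, let $z$ be the smallest vertex of the support and let $e'$ be obtained
from $e$ by replacing $e(z)$ with $0$. A family of matrices $(U_\alpha)$ for $e$
consists of such a family for $e'$ and of a linear map
\[
b:\bigoplus_{z\to y}k^{e(y)}\to k^{e(z)}.
\]
The conditions defining $Y_e$ are indexed by the $x$ with $e(\tau x)\neq0$: they
require that $b_xa_x=0$ and that $a_x$ is injective. Those with $\tau x>z$ only
involve vertices greater than $z$, and they are exactly the conditions defining
$Y_{e'}$.

If $z$ is frozen, there is no other condition. Then $Y_e$ is a trivial vector
bundle of rank $e(z)\sum_{z\to y}e(y)$ over $Y_{e'}$.

If $z$ is not frozen, there remains the condition indexed by $x=\tau^{-1}z$. Here
$b_x=b$, whereas $a_x$ only depends on the point of $Y_{e'}$. So $Y_e$ is the
total space of the vector bundle $\Hom_k(\cok a_x,k^{e(z)})$ over the open subset
of $Y_{e'}$ where $a_x$ is injective. Its rank is
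$e(z)\sum_{z\to y}e(y)-e(z)e(x)$.

In both cases, the claim for $e$ follows from the claim for $e'$.
\end{proof}

\subsection{Grassmannians of rigid bistable modules}
For a finite-dimensional $\cR$-module $X$, we view $\Gr_e(X)$ as the closed
subscheme of $\prod_z\Gr_{e(z)}(X(z))$ where the maps $X_\alpha$ preserve the
tautological subbundles. We reach it by adding one more vector bundle to the
tower.

\begin{theorem}\label{thm:irreducible}
Let $X$ be a finite-dimensional rigid bistable $\cR$-module of dimension vector
$d$. If $\Gr_e(X)$ is non empty, it is a smooth irreducible projective variety of
dimension $\langle e,d-e\rangle$.
\end{theorem}

\begin{proof}
Let $F$ be the scheme of pairs $(U,f)$, where $U\in\rep_e$ and $f$ is a family of
injective linear maps $f_z:k^{e(z)}\to X(z)$ such that
$X_\alpha f_z=f_yU_\alpha$ for all $\alpha:y\to z$. Such a pair is the same as a
submodule of $X$ with a basis at each vertex. In other words, the map
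\[
F\to\Gr_e(X),\quad(U,f)\mapsto\im f,
\]
is the product of the frame bundles of the tautological bundles. It is Zariski
locally trivial with fibre $G_e$. So it suffices to show that $F$ is smooth and
irreducible of dimension $\dim G_e+\langle e,d-e\rangle$.

As $U$ varies in $Y_e$, the maps $\delta^0$ of (\ref{eq:complex}) form a morphism
of trivial vector bundles, whose kernel at $U$ is $\Hom(U,X)$. By part a) of
Lemma~\ref{lemma:hom}, this kernel always has dimension at least
$\langle e,d\rangle$. Therefore, the set $Y\subset Y_e$ where it has dimension
exactly $\langle e,d\rangle$ is open. Since $Y$ is reduced by
Lemma~\ref{lemma:tower}, the spaces $\Hom(U,X)$ form a vector bundle $H$ of rank
$\langle e,d\rangle$ over $Y$.

Now let $(U,f)$ be a point of $F$. Then $U$ is isomorphic to a submodule of $X$.
Hence it is stable and lies in $Y_e$. By part b) of Lemma~\ref{lemma:hom}, it even
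lies in $Y$. Thus, the projection $F\to\rep_e$ factors through the open subscheme
$Y$, and $F$ is the open subscheme of $H$ where all the $f_z$ are injective. By
Lemma~\ref{lemma:tower}, it is smooth and irreducible of dimension
$\dim G_e-\langle e,e\rangle+\langle e,d\rangle$.
\end{proof}

\subsection{The desingularization theorem}
\label{ss:theorem}
Let $M$ be a finite-dimensional $\cs$-module and suppose that $X=K_{LR}(M)$ is
rigid. By Lemma~\ref{lemma:extension}, Theorem~\ref{thm:irreducible} applies to
$X$. Fix a dimension vector $w$ of $\cs$. We endow $\Gr_w(M)$ and its locally
closed subsets with their reduced structures. Restriction defines morphisms of
projective varieties
\[
\pi_v:\Gr_{(v,w)}(X)\to\Gr_w(M).
\]

For $N\in\Gr_w(M)$, let $(v_N,w)$ be the dimension vector of the submodule
$\tilde{N}\cong K_{LR}(N)$ of $X$. By definition, $\tilde{N}(x)$ is the image of
the map
\begin{equation}\label{eq:generation}
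\bigoplus_{\gamma:x\leadsto s}N(s)\xrightarrow{\ (X_\gamma)\ }X(x),
\end{equation}
where $\gamma$ runs through the paths from $x$ to the vertices $s$ in the support
of $M$. As $N$ varies, this is a morphism of vector bundles on $\Gr_w(M)$, of rank
$v_N(x)$ at $N$. So, for the componentwise order, the condition $v_N\geq v$ is
open and the condition $v_N\leq v$ is closed. The sets
\[
S_v=\{N\in\Gr_w(M)\mid v_N=v\}
\]
are therefore locally closed. They partition $\Gr_w(M)$, and only finitely many
are non empty. Hence, for each irreducible component $Z$ of $\Gr_w(M)$, there is a
unique vector $v_Z$ such that $Z\cap S_{v_Z}$ is open and dense in $Z$. As in
section~\ref{s:intro}, we write $\cv_w(M)$ for the set of these vectors. Let
$B_v\subset\Gr_{(v,w)}(X)$ be the set of bistable submodules, so that its closure
is $\Gr^{bs}_{(v,w)}(X)$.

\begin{lemma}\label{lemma:strata}
Suppose that $S_v$ is non empty.
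\begin{itemize}
\item[a)] The set $B_v$ is open and equals $\pi_v^{-1}(S_v)$. The map $\pi_v$
induces an isomorphism $B_v\to S_v$.
\item[b)] We have $\Gr^{bs}_{(v,w)}(X)=\Gr_{(v,w)}(X)$. The image of $\pi_v$ is
$\overline{S_v}$, and it is irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $U\in\Gr_{(v,w)}(X)$ and $N=\res U$. By part c) of
Lemma~\ref{lemma:extension}, we have $\tilde{N}\subset U$, so that $v_N\leq v$,
and
\[
U\in B_v\iff U=\tilde{N}\iff v_N=v\iff v_N\geq v.
\]
Thus $B_v$ equals $\pi_v^{-1}(S_v)$ and is open. On $S_v$, the morphisms
(\ref{eq:generation}) have constant rank, so their images are subbundles. Hence
$N\mapsto\tilde{N}$ is a morphism $S_v\to B_v$. It is inverse to $\pi_v$ on
points, and both varieties are reduced.

b) By a), the set $B_v$ is open and non empty. Since $\Gr_{(v,w)}(X)$ is
irreducible by Theorem~\ref{thm:irreducible}, the set $B_v$ is dense and the image
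of $\pi_v$ is irreducible. As $\pi_v$ is proper, this image is the closure of
$\pi_v(B_v)=S_v$.
\end{proof}

\begin{theorem}\label{thm:desingularization}
Let $M$ be a finite-dimensional $\cs$-module whose intermediate extension
$X=K_{LR}(M)$ is rigid.
\begin{itemize}
\item[a)] Let $Z$ be an irreducible component of $\Gr_w(M)$ and $v=v_Z$. Then
$Z=\overline{S_v}$ and
\[
\pi_v:\Gr^{bs}_{(v,w)}(X)=\Gr_{(v,w)}(X)\to Z
\]
is a desingularization. It maps the dense open subset $B_v$ isomorphically onto
the dense open subset $S_v$ of $Z$.
\item[b)] The map
\[
\pi=(\pi_v):\coprod_{v\in\cv_w(M)}\Gr_{(v,w)}(X)\to\Gr_w(M)
\]
is a desingularization. It is an isomorphism over the dense open set formed by the
points of $\bigcup_{v\in\cv_w(M)}S_v$ which lie on only one irreducible component
of $\Gr_w(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
a) By the definition of $v_Z$, the component $Z$ is contained in
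$\overline{S_v}$, which is irreducible by Lemma~\ref{lemma:strata}. So the two are
equal. The domain of $\pi_v$ is smooth and projective by
Theorem~\ref{thm:irreducible}, and the other assertions are those of
Lemma~\ref{lemma:strata}.

b) By a), the map $Z\mapsto v_Z$ is a bijection from the set of components onto
$\cv_w(M)$, and $\pi$ is proper and surjective with smooth domain. Let $Z^\circ$
be obtained from $S_{v_Z}$ by removing the points of the components other than
$Z$. The sets $Z^\circ$ are pairwise disjoint and open in $\Gr_w(M)$, and
$Z^\circ$ is dense in $Z$. For $Z'\neq Z$, the image of $\pi_{v_{Z'}}$ is $Z'$ and
does not meet $Z^\circ$. So $\pi^{-1}(Z^\circ)$ is a non empty open subset of
$B_{v_Z}$. It is dense in $\Gr_{(v_Z,w)}(X)$ and maps isomorphically onto
$Z^\circ$. We conclude by taking the union over all $Z$.
\end{proof}

\begin{remark}\label{rk:comparison}
In \cite{KS}, the sets $B_v$ and $S_v$ are denoted by $\cm^{bs}(v,w)^{\Gr}$ and
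$\cm_0^{bs}(v,w)^{\Gr}$. Parts a) and b) above give parts b) and a), respectively,
of Theorem~3.11 of [loc.~cit.]. One clause there needs care: the map
$\coprod B_v\to\coprod S_v$ is an isomorphism onto the abstract disjoint union, by
Lemma~\ref{lemma:strata}, but not always onto the union of the $S_v$ inside
$\Gr_w(M)$, cf.~section~\ref{s:example}. This is why we remove the intersections
of the components in b).
\end{remark}

\begin{remark}\label{rk:fields}
Suppose that $k$ is an arbitrary field. Section~\ref{s:extensions} remains valid.
By Lemma~\ref{lemma:stable} and the complex (\ref{eq:complex}), bistability and
rigidity are preserved under extension of scalars. So the Grassmannians of
Theorem~\ref{thm:irreducible} are smooth and geometrically irreducible. The rank
conditions and the morphisms of section~\ref{ss:theorem} are defined over $k$.
Hence the proofs of Lemma~\ref{lemma:strata} and
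Theorem~\ref{thm:desingularization} apply, with points taken in extension fields
of $k$.
\end{remark}

\section{An example in type $A_1$}
\label{s:example}

Let $Q$ consist of a single vertex and let $C$ contain all non frozen vertices.
Then $\Gamma$ is an infinite linear quiver in which every second vertex is frozen.
Choose consecutive vertices $s\to x\to t$ with $s$ and $t$ frozen. Let $X$ be the
module supported on these vertices and given by a surjection followed by an
injection
\[
X(t)=k^2\twoheadrightarrow X(x)=k\hookrightarrow X(s)=k^2.
\]
It is bistable, so that $X=K_{LR}(M)$, where $M$ is given by the composed map
$\varphi$ of rank one. An endomorphism of $X$ is a pair of endomorphisms of $k^2$
which preserve $\ker\varphi$, respectively $\im\varphi$, and induce the same
scalar on $X(x)$. So $\Hom(X,X)$ has dimension $3+3-1=5$. For $d=\dimv X$, we have
$\langle d,d\rangle=9-4=5$. By Lemma~\ref{lemma:hom}, the module $X$ is rigid.

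Let $w(s)=w(t)=1$. Then $\Gr_w(M)$ is the variety of pairs of lines $(L_t,L_s)$
such that $\varphi(L_t)\subset L_s$. It is the union of the two projective lines
\[
Z_0=\{L_t=\ker\varphi\}\quad\mbox{and}\quad Z_1=\{L_s=\im\varphi\},
\]
which meet in one point. If we identify $v$ with the number $v(x)$, we have
$S_0=Z_0$ and $S_1=Z_1\setminus Z_0$. The desingularization $\pi$ is the natural
map $Z_0\amalg Z_1\to Z_0\cup Z_1$. It maps the disconnected variety
$B_0\amalg B_1$ bijectively onto the connected variety $S_0\cup S_1=\Gr_w(M)$. So
the point of intersection has to be removed in part b) of
Theorem~\ref{thm:desingularization}.

Now let $w(s)=1$, $w(t)=0$ and $v=1$. Then $\Gr_{(v,w)}(X)$ consists of the single
submodule $0\to k\to\im\varphi$, which is not co-stable, and $S_v$ is empty. So
the equality $\Gr^{bs}=\Gr$ of Lemma~\ref{lemma:strata} does require $S_v$ to be
non empty, as it is for all $v\in\cv_w(M)$.

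\end{document}
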